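\documentclass{article}
\usepackage{amsmath,amssymb}
\addtocounter{section}{-1}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notations}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\def\g{\gamma}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{pf}{\noindent{\sc Proof}\ }{\hfill$\square$\medskip}

\begin{document}
\title{On the number of integrable members of a rational curve of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized Veronese curve of distributions $w(t)$ of degree $n$ is known to be integrable for all $t$ once it is integrable for $n+3$ values of $t$. We find the exact number of values needed for a rational curve of distributions of any type. It is $\mu_1+\mu_2+\nu_1+1$, where $\mu_1,\mu_2$ are the two largest minimal indices of $w(t)$ and $\nu_1$ is the largest minimal index of its annihilator. We also allow the values of $t$ to be functions on the manifold, and ask how many of them force $\alpha$-integrability. For a 1-form $\g_0+t\g_1+\cdots+t^n\g_n$ with $\e\le n-3$ linear relations among its coefficients, the two exact numbers are $n+3+\e$ and $n+5+2\e$. For generalized Veronese curves of higher codimension and degree $n\ge2$ the second number is $n+4$.
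\end{abstract}

\section{Introduction}

Veronese webs first appeared in the work of I.M.~Gelfand and I.S.~Zakharevich \cite{gz} on bihamiltonian structures. In the generality of \cite{p1}, one starts from distributions $w(t)$, $t\in\R\P^1$, of codimension $k$, given locally as the common kernel of 1-forms
\begin{equation}\label{forms}
\g^a(t)=\g^a_0+t\g^a_1+\cdots+t^n\g^a_n,\qquad a=1,\ldots,k.
\end{equation}
The family is a generalized Veronese curve if the coefficients $\g^a_i$ form a coframe. It is a generalized Veronese web if, in addition, every $w(t)$ is integrable.

Zakharevich \cite{z} conjectured for $k=1$ that $n+3$ integrable members force all the others to be integrable. A.~Panasyuk \cite{p1} proved this for all $k$ in the analytic category. T.B.~Bouetou and J.P.~Dufour \cite{bd} gave a short proof in the smooth category; see also \cite{ag}. F.J.~Turiel \cite{t} and Panasyuk \cite{p2} extended the theorem to Kronecker curves, where the forms $\g^a(t)$ may have different degrees. J.V.~Pereira and C.~Perrone \cite{pp} applied it to varieties of integrable 1-forms.

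All these results rest on two hypotheses: the coefficients $\g^a_i$ are linearly independent, and the given foliations correspond to constant values of $t$. Here we determine what happens without them.

The first hypothesis restricts the shape of the curve. G.S.~Barbosa \cite[Section 2]{b} recently asked how many integrable members are needed for an arbitrary rational curve, noting that the answer is known for Veronese curves. A rational curve of distributions has two lists of minimal indices, $\mu_1\ge\mu_2\ge\cdots$ for $w(t)$ and $\nu_1\ge\nu_2\ge\cdots$ for its annihilator. Theorem \ref{main} says that the answer is
$$
\mu_1+\mu_2+\nu_1+1
$$
for every possible pair of lists, and that no smaller set of values will do, however it is chosen. The theorems quoted above are the sufficiency statement in the case where all $\mu_i$ equal 1. In terms of (\ref{forms}), each linear relation among the coefficients costs exactly one more value, until the trivial bound $(k+1)n+1$ is reached (Theorem \ref{defect}).

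The second hypothesis says that the given foliations have constant cross-ratios on the curve. Without it, they have the form $w(\tau)$ with $\tau$ a function. The natural conclusion is then $\alpha$-integrability \cite{k,fk}: every subspace $w_x(t)$ is tangent to a foliation of this form. Theorems \ref{one} and \ref{higher} give the exact number of foliations needed, in codimension one for any number of relations, and in higher codimension for generalized Veronese curves of degree $n\ge2$. In particular, the number $n+3$ becomes $n+5$ for $k=1$, $n\ge3$, and $n+4$ for $k,n\ge2$. The sufficiency of $n+5$ for Veronese curves can also be read off from the computation of E.V.~Ferapontov and B.~Kruglikov in \cite[proof of Theorem 1]{fk}.

For the upper bounds we follow the idea of \cite{bd} (see also \cite{pp}), which is to test integrability on a frame of low degree in $t$. The frames come from the theory of minimal bases \cite{f}. The lower bounds come from explicit curves that vary with a single function on the manifold.

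We work in the $C^\infty$ category; all our examples are real-analytic.

\section{Basic definitions}

\begin{nota}\rm
For a real vector space $V$, let $V[t]_q$ be the space of $V$-valued polynomials of degree at most $q$. We call its elements polynomials of degree $q$ and identify them with binary forms in $(s,t)$ by setting $s=1$. The value at $\infty$ is the coefficient of $t^q$. Thus a polynomial of degree $q$ with $q+1$ zeros in $\R\P^1$ vanishes. A dot denotes $\partial/\partial t$, and $d$ is the exterior derivative at fixed $t$. We use the Birkhoff--Grothendieck theorem, valid over any field: a vector bundle on $\P^1$ is a sum of line bundles $\O(q)$, with uniquely determined degrees.
\end{nota}

\begin{defi}\label{pair}
Let $\mu=(\mu_1,\ldots,\mu_r)$ and $\nu=(\nu_1,\ldots,\nu_k)$ be nonempty lists of nonnegative integers, and let $\dim V=r+k$. A dual pair of type $(\mu;\nu)$ in $V$ consists of polynomials $X_i\in V[t]_{\mu_i}$ and $\g^a\in V^*[t]_{\nu_a}$ such that $\g^a(X_i)=0$ and, at every point of $\C\P^1$, both $X_1,\ldots,X_r$ and $\g^1,\ldots,\g^k$ are linearly independent.
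\end{defi}

These are the dual minimal bases of \cite{f}, and $\mu_i,\nu_a$ are their minimal indices. Equivalently, the sequence
\begin{equation}\label{seq}
0\longrightarrow\bigoplus_i\O(-\mu_i)\stackrel{X}{\longrightarrow}V\otimes\O\stackrel{\g}{\longrightarrow}\bigoplus_a\O(\nu_a)\longrightarrow0
\end{equation}
is exact. In particular $\sum\mu_i=\sum\nu_a$. The definition is symmetric in $V$ and $V^*$.

\begin{defi}\label{curve}
A family $\{w(t)\}_{t\in\R\P^1}$ of distributions on $M^{r+k}$ is a rational curve of type $(\mu;\nu)$ if locally $w(t)=\langle X_1(t),\ldots,X_r(t)\rangle$, where $(X_i;\g^a)$ is a dual pair of this type in $T_xM$ depending smoothly on $x$.
\end{defi}

\begin{rem}\rm
By the Birkhoff--Grothendieck theorem, every real morphism from $\P^1$ to a Grassmannian comes from a dual pair. So Definition \ref{curve} puts no restriction on the rational curve at a given point. A generalized Veronese curve has type $(1,\ldots,1;n,\ldots,n)$: if $E^a_i$ is the frame dual to $\g^a_i$, then $w(t)$ is spanned by the fields $E^a_{i+1}-tE^a_i$, $0\le i<n$. Kronecker curves have type $(1,\ldots,1;\nu)$.
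\end{rem}

In the next definition the type may change from point to point, and $\dim M$ is arbitrary.

\begin{defi}\label{poly}
A family $\{w(t)\}_{t\in\R\P^1}$ of distributions of codimension $k$ is a polynomial curve of degree $n$ and defect at most $\e$ if locally $w(t)$ is the common kernel of forms (\ref{forms}) whose coefficients span, at each point, a space of dimension at least $k(n+1)-\e$. For $k=1$ the curve is immersed if the forms $\g(t)\wedge\dot\g(t)$, $t\in\R$, and $\g_n\wedge\g_{n-1}$ vanish nowhere.
\end{defi}

\begin{defi}\label{moving}
A curve is integrable at $t$ if $w(t)$ is integrable, and integrable if this holds for all $t$. A moving point is a smooth map $\tau:M\to\R\P^1$. The curve is integrable at $\tau$ if the distribution $w(\tau):x\mapsto w_x(\tau(x))$ is integrable. Moving points are called different if their values are pairwise different at every $x$. The curve is $\alpha$-integrable if for all $x_0\in M$ and $t_0\in\R\P^1$ it is integrable, near $x_0$, at some moving point $\tau$ with $\tau(x_0)=t_0$.
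\end{defi}

These notions are invariant under constant projective changes of $t$. In local arguments we may therefore assume that any finitely many moving points are finite. Integrability at $\tau$ then means that
\begin{equation}\label{mov}
(d\g^a+d\tau\wedge\dot\g^a)|_{w_x(t)}=0\quad\mbox{at } t=\tau(x),\qquad a=1,\ldots,k.
\end{equation}
It implies that, at $t=\tau(x)$,
\begin{equation}\label{tors}
d\g^a\wedge\dot\g^a\wedge\g^1\wedge\cdots\wedge\g^k=0,\qquad a=1,\ldots,k.
\end{equation}
Condition (\ref{tors}) is unaffected if the $\g^a$ are multiplied by a nonvanishing function of $(x,t)$.

\begin{rem}\rm
For Veronese curves, the definition of $\alpha$-integrability in \cite{k,fk} asks only for one leaf tangent to $w_{x_0}(t_0)$, not for a foliation. One leaf is enough to give (\ref{tors}), and our counterexamples violate (\ref{tors}). So the results below hold with either definition.
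\end{rem}

\section{Main theorem}

\begin{lem}\label{onto}
For a dual pair of type $(\mu;\nu)$ and $q\ge\max\mu_i$, the map
$$
V[t]_q\to\bigoplus_a\R[t]_{q+\nu_a},\qquad Y\mapsto(\g^1(Y),\ldots,\g^k(Y)),
$$
is onto. The same holds with the roles of $X$ and $\g$ exchanged.
\end{lem}

\begin{pf}
Twist (\ref{seq}) by $\O(q)$ and use $H^1(\P^1,\O(q-\mu_i))=0$.
\end{pf}

The next lemma splits one minimal index into two by adding a dimension.

\begin{lem}\label{split}
Let $(X,X_3,\ldots,X_r;\g^1,\ldots,\g^k)$ be a dual pair in $V$ of type $(\mu_1+\mu_2,\mu_3,\ldots,\mu_r;\nu)$. Write $X=t^{\mu_2}A-s^{\mu_1}B$ with $A\in V[t]_{\mu_1}$ and $B\in V[t]_{\mu_2}$. In $V\oplus\R v$ put
$$
X_1=A+s^{\mu_1}v,\qquad X_2=B+t^{\mu_2}v,
$$
and extend $\g^a$ by $\g^a(v)=-\g^a(A)/s^{\mu_1}$. Then $(X_1,\ldots,X_r;\g^1,\ldots,\g^k)$ is a dual pair of type $(\mu;\nu)$, and at every point of $\P^1$
$$
\langle X_1,\ldots,X_r\rangle\cap V=\langle X,X_3,\ldots,X_r\rangle .
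$$
\end{lem}

\begin{pf}
Each monomial of degree $\mu_1+\mu_2$ is divisible by $t^{\mu_2}$ or by $s^{\mu_1}$, so $A$ and $B$ exist. From $t^{\mu_2}\g^a(A)=s^{\mu_1}\g^a(B)$ we see that $\g^a(v)$ is a polynomial of degree $\nu_a$ and that $\g^a(X_1)=\g^a(X_2)=0$. The extended forms are independent because their restrictions to $V$ are. Finally, $t^{\mu_2}X_1-s^{\mu_1}X_2=X$. Where $s\ne0$ we may therefore replace $X_2$ by $X$ without changing the span, and there $X_1\notin V$. Where $t\ne0$ we may replace $X_1$ by $X$, and there $X_2\notin V$. This proves the independence of the $X_i$ and the last assertion.
\end{pf}

\begin{rem}\label{exist}\rm
Dual pairs of every type with $\sum\mu_i=\sum\nu_a$ exist. This is a theorem of F.~De Ter\'an, F.M.~Dopico, D.S.~Mackey and P.~Van Dooren \cite{ddmv}. It also follows from Lemma \ref{split}. If $q$ is the common sum, start from $X=(s^q,t^q)$, $\g=(t^q,-s^q)$ in $\R^2$, and split indices repeatedly on both sides.
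\end{rem}

\begin{thm}\label{main}
Let $r\ge2$, $k\ge1$, and let $\mu_1\ge\cdots\ge\mu_r\ge0$ and $\nu_1\ge\cdots\ge\nu_k\ge0$ have equal sums. Put $D=\mu_1+\mu_2+\nu_1$.
\begin{enumerate}
\item[(1)] A rational curve of distributions of type $(\mu;\nu)$ that is integrable at $D+1$ different points of $\R\P^1$ is integrable.
\item[(2)] For every nonzero $p\in\R[t]_D$ there is a rational curve of type $(\mu;\nu)$ on an open subset of $\R^{r+k}$ that is integrable exactly at the zeros of $p$ in $\R\P^1$. In particular, no set of $D$ points is sufficient in (1).
\end{enumerate}
\end{thm}

\begin{pf}
The distribution $w(t)$ is integrable if and only if all the functions $\g^a(t)([X_i(t),X_j(t)])$, $i<j$, vanish. At each point of $M$ they are polynomials of degree $\nu_a+\mu_i+\mu_j\le D$. This proves (1).

For (2), use Remark \ref{exist} to choose a dual pair $(X,X_3,\ldots,X_r;\g^1,\ldots,\g^k)$ of type $(\mu_1+\mu_2,\mu_3,\ldots,\mu_r;\nu)$ in $V=\R^{r+k-1}$. By Lemma \ref{onto} there is $Y\in V[t]_{\mu_1+\mu_2}$ with
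\begin{equation}\label{Y}
\g^1(Y)=p,\qquad \g^2(Y)=\cdots=\g^k(Y)=0 .
\end{equation}

We first show that $X$ can be deformed to $X+zY$ without changing the type. Consider the linear maps
$$
L_z:V^*[t]_{\nu_1}\to\R[t]_D\oplus\bigoplus_{i\ge3}\R[t]_{\nu_1+\mu_i},\qquad
\delta\mapsto(\delta(X+zY),\delta(X_3),\ldots,\delta(X_r)).
$$
Since $\nu_1=\max\nu_a$, Lemma \ref{onto} shows that $L_0$ is onto. Hence the kernels of $L_z$ form an analytic vector bundle near $z=0$, and $\g^1\in\ker L_0$ extends to an analytic family $\g^1_z\in\ker L_z$. As $\C\P^1$ is compact, linear independence at all its points is an open condition. Therefore
$$
(X+zY,X_3,\ldots,X_r;\ \g^1_z,\g^2,\ldots,\g^k)
$$
is a dual pair of the same type for all $z$ in an open interval $I\ni0$.

Now let $M=V\times I$, and apply Lemma \ref{split} for each $z$ with $v=\partial_z$. Write $X=t^{\mu_2}A-s^{\mu_1}B$ and $Y=t^{\mu_2}A'-s^{\mu_1}B'$. We obtain a rational curve $w(t)$ of type $(\mu;\nu)$ on $M$, spanned by
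$$
X_1=A+zA'+s^{\mu_1}\partial_z,\qquad X_2=B+zB'+t^{\mu_2}\partial_z,\qquad X_3,\ldots,X_r .
$$
Here elements of $V$ are regarded as constant vector fields. All brackets of these fields vanish except
$$
[X_1,X_2]=s^{\mu_1}B'-t^{\mu_2}A'=-Y .
$$
By the last assertion of Lemma \ref{split}, $w(t)$ is integrable if and only if $Y(t)$ belongs to
$$
S_z(t)=\langle X(t)+zY(t),X_3(t),\ldots,X_r(t)\rangle
$$
for all $z\in I$. By (\ref{Y}), $Y(t)\in S_0(t)$ if and only if $p(t)=0$. In that case $S_z(t)\subset S_0(t)$, and the two spaces have the same dimension, so $Y(t)\in S_z(t)$ for all $z$. This proves (2).
\end{pf}

\section{Application to forms with dependent coefficients}

We now bound the minimal indices in terms of the defect. The case $l=2$ of the following lemma is needed in the next section.

\begin{lem}\label{deg}
Let the coefficients of $\g^1,\ldots,\g^k\in V^*[t]_n$ span a space of dimension at least $k(n+1)-\e$, and let $1\le l\le n$. Denote by $K(t)$ the space of $v\in V$ such that all the polynomials $\g^a(v)$ vanish to order at least $l$ at $t$. Then there are $Y_i\in V[t]_{\kappa_i}$ with
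$$
\kappa_i+\kappa_j\le l(2+\e),\qquad i\ne j,
$$
whose values form a basis of $K(t)$ whenever $t\in\R\P^1$ and $K(t)$ has codimension $kl$.
\end{lem}

\begin{pf}
The image $H$ of the map $V\to(\R[t]_n)^k$, $v\mapsto(\g^a(v))$, can be defined by $\e$ linear equations. The kernel of this map lies in every $K(t)$, and a basis of it gives vectors $Y_i$ of degree 0. It is therefore enough to treat the case $V=H$ and to prove that there
\begin{equation}\label{kappa}
\kappa_i\ge l,\qquad\sum_i(\kappa_i-l)\le l\e .
\end{equation}

A form of degree $n$ in $(s',t')$ vanishes to order at least $l$ at $(s:t)$ when it is $(st'-ts')^l$ times a form of degree $n-l$. So the $k$-tuples of such forms make up a subbundle $F\cong\O(-l)^m$, $m=k(n+1-l)$, of the trivial bundle with fibre $(\R[t]_n)^k$. The equations of $H$ define a map $F\to\O^{\e}$. Its image is a subsheaf of a trivial bundle, so it is locally free, of some rank $\e'\le\e$ and of degree at most 0. Its kernel is thus a subbundle $\mathcal K\cong\bigoplus\O(-\kappa_i)$ of $F$, of rank $m-\e'$ and degree at least $-lm$. This gives (\ref{kappa}).

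The fibre $\mathcal K_t$ is contained in $K(t)$ and equals it for general $t$. Hence its codimension in $H$ is at most $kl$, and $\mathcal K_t=K(t)$ whenever $K(t)$ has codimension $kl$. The summands of $\mathcal K$ give the required $Y_i$.
\end{pf}

\begin{thm}\label{defect}
A polynomial curve of codimension $k$, degree $n\ge1$ and defect at most $\e$ that is integrable at $n+3+\e$ different points of $\R\P^1$ is integrable. If $0\le\e\le kn-2$, no set of $n+2+\e$ points is sufficient.
\end{thm}

\begin{pf}
Fix $x$ and apply Lemma \ref{deg} with $V=T_xM$ and $l=1$, so that $K(t)=w_x(t)$. The polynomials $d\g^a(t)(Y_i(t),Y_j(t))$, $i\ne j$, have degree $n+\kappa_i+\kappa_j\le n+2+\e$ and vanish at $n+3+\e$ points. Hence $d\g^a(t)$ vanishes on $w_x(t)$ for all $t$.

For the second assertion, apply Theorem \ref{main}(2) with $\nu=(n,\ldots,n)$ and $\mu=(1+\e,1,\ldots,1)$, where $r=kn-\e\ge2$. Then $D=n+2+\e$. By (\ref{seq}), a vector annihilated by all the coefficients $\g^a_i$ gives a section of $\bigoplus\O(-\mu_i)$, so it is zero. Thus the coefficients span the cotangent space, whose dimension is $k(n+1)-\e$.
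\end{pf}

\begin{rem}\rm
For $\e=kn-2$ the number is $(k+1)n+1$. This many points suffice for any defect, because $d\g^a\wedge\g^1\wedge\cdots\wedge\g^k$ has degree $(k+1)n$. So the range of $\e$ in Theorem \ref{defect} is complete.
\end{rem}

\section{Integrability at moving points}

In codimension one we remove both hypotheses at once.

\begin{thm}\label{one}
Let $0\le\e\le n-3$. Consider immersed polynomial curves of codimension 1, degree $n$ and defect at most $\e$.
\begin{enumerate}
\item[(1)] If such a curve is integrable at $n+5+2\e$ different moving points, then it is $\alpha$-integrable.
\item[(2)] There is such a curve that is not $\alpha$-integrable but is integrable at $n+4+2\e$ different moving points, of which $n+2+\e$ are prescribed constants.
\end{enumerate}
\end{thm}

\begin{pf}
Fix $x$ and apply Lemma \ref{deg} with $V=T_xM$ and $l=2$. For $t\in\R$ the space $K(t)=\ker\g(t)\cap\ker\dot\g(t)$ has codimension 2, and (\ref{tors}) says that $d\g(t)$ vanishes on it. The polynomials $d\g(t)(Y_i(t),Y_j(t))$ have degree at most $n+4+2\e$ and have $n+5+2\e$ zeros. So (\ref{tors}) holds for all $(x,t)$. In other words, at each $(x,t)$ we have $d\g=\lambda\wedge\dot\g+\beta\wedge\g$ for some $\lambda,\beta\in T^*_xM$.

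Regard $\g(t)$ as a single 1-form $\Gamma$ on $U\times\R$, where $U\subset M$ is open. Its differential there is $d\Gamma=(dt+\lambda)\wedge\dot\g+\beta\wedge\g$. Hence
$$
\Gamma\wedge(d\Gamma)^2=0,\qquad \iota_{\partial_t}(\Gamma\wedge d\Gamma)=-\g\wedge\dot\g\ne0 .
$$
By Pfaff's theorem \cite[Chapter II, \S3]{eds}, a 1-form with $\Gamma\wedge d\Gamma\ne0$ and $\Gamma\wedge(d\Gamma)^2=0$ can be written near any $(x_0,t_0)$ as $\Gamma=f(du_0-u_1du_2)$, with $f\neq0$. The second formula above shows that $\partial_t$ does not annihilate all of $u_0,u_1,u_2$ at $(x_0,t_0)$. Since $\Gamma(\partial_t)=0$, we have $\partial_tu_i\ne0$ for $i=1$ or $i=2$. The level set of this $u_i$ through $(x_0,t_0)$ is locally the graph of a function $\tau$ on $M$. On it $\Gamma$ is a multiple of an exact form, so $w(\tau)$ is integrable. This proves (1).

For (2), put $q=\e+2\le n-1$. Let $a_1,\ldots,a_{n+q}$ be the prescribed constants, which we may assume finite. Choose real numbers $b_1,\ldots,b_q$ different from them and from each other. On the space with coordinates $y_0,\ldots,y_{n-q},u,z$, which has dimension $n+1-\e$, put
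$$
p=\prod_{j=1}^{n+q}(t-a_j),\qquad h_0=\prod_{i=1}^q(t-b_i),\qquad h=h_0-z,\qquad\theta=\sum_{i=0}^{n-q}t^i\,dy_i .
$$
Let $Q$ be the quotient of $p$ on division by $h_0$, and let $B$ be the remainder of $tp$ on division by $h_0$. Then $A=p-Qh=(p-Qh_0)+zQ$ has degree $n$ in $t$. For small $z$ define
$$
\g(t)=h\,\theta+A\,du+B\,dz .
$$
The roots $\tau_1(z),\ldots,\tau_q(z)$ of $h$ are real, simple and different from the $a_j$.

At $z=0$ the polynomials $h,th,\ldots,t^{n-q}h,A,B$ are linearly independent, because $(A,B)$ takes the values $p(b_i)(1,b_i)$ at the roots $b_1,b_2$ of $h$. This persists for small $z$. So the coefficients of $\g$ span the cotangent space, and the defect is $\e$.

The curve is immersed. Where $h\ne0$, including $t=\infty$, this follows from the $dy$-components, since $\theta$ is a Veronese curve of degree $n-q\ge1$. At a root of $h$, the form $\g=p\,du+B\,dz$ is nonzero and has no $dy$-component, while $\dot\g$ has the $dy$-component $\dot h\,\theta\ne0$.

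Each form $\g(\tau_i(z))$ involves only the two variables $u,z$, so it is integrable. Next, $A/h=p/h-Q$ gives $d(\g/h)=ph^{-2}\,dz\wedge du$. Consequently
$$
\g\wedge d\g=p\;\theta\wedge dz\wedge du,\qquad
\g\wedge\dot\g\wedge d\g=hp\;\theta\wedge\dot\theta\wedge dz\wedge du .
$$
By the first formula the curve is integrable at every $a_j$. Together with the $\tau_i$, this makes $n+2q=n+4+2\e$ different moving points. By the second formula (\ref{tors}) fails wherever $hp\ne0$.
\end{pf}

\begin{rem}\rm
For $\e=n-3$ the number in (1) is $3n-1$. This many moving points suffice for any defect, because $\g\wedge\dot\g\wedge d\g$ has degree $3n-2$. So here too the range of $\e$ is complete. By Theorem \ref{defect}, the number of constants in (2) is also the largest possible.
\end{rem}

In higher codimension a generalized Veronese curve needs one moving point fewer.

\begin{thm}\label{higher}
Let $k\ge2$ and $n\ge2$. Consider generalized Veronese curves of codimension $k$ on manifolds of dimension $k(n+1)$.
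\begin{enumerate}
\item[(1)] If such a curve is integrable at $n+4$ different moving points, then it is $\alpha$-integrable.
\item[(2)] There is such a curve that is not $\alpha$-integrable but is integrable at $n+3$ different moving points, all but one of which are constant.
\end{enumerate}
\end{thm}

\begin{pf}
We work on a neighbourhood $U$ of $x_0$ and assume that $t_0$ and the moving points $\tau_1,\ldots,\tau_{n+4}$ are finite. Let $E^a_i$ be the frame dual to $\g^a_i$. Let $W$ be a vector space with basis $f^a_i$, $1\le a\le k$, $0\le i<n$. Identify $W$ with $w_x(t)$ by the linear map $f\mapsto X_f(t)$ that sends $f^a_i$ to $E^a_{i+1}-tE^a_i$. Put
$$
\sigma^a(t)(f)=\dot\g^a(t)(X_f(t)),\qquad \Phi^a(t)(f,g)=d\g^a(t)(X_f(t),X_g(t)).
$$
Then $\sigma^a(t)(f^b_i)=\delta^{ab}t^i$, and $\Phi^a$ has degree $n+2$. Condition (\ref{mov}) reads
\begin{equation}\label{lam}
\Phi^a(\tau_j)=\lambda_j\wedge\sigma^a(\tau_j),\qquad\mbox{where }\lambda_j(f)=-d\tau_j(X_f(\tau_j)).
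\end{equation}

We first show that the $\lambda_j$ are the values of a cubic. Given a basis vector $f=f^b_l$, choose $a\ne b$ and put $P_i(t)=\Phi^a(t)(f,f^a_i)$. By (\ref{lam}), $P_i(\tau_j)=\lambda_j(f)\tau_j^i$. Hence the polynomials $P_{i+1}-tP_i$, of degree $n+3$, have $n+4$ zeros and vanish. So $P_{n-1}=t^{n-1}P_0$, and $P_0$ has degree at most 3. Setting $\lambda(t)(f)=P_0(t)$ defines a $W^*$-valued cubic $\lambda(t)$, smooth in $x$, with $\lambda(\tau_j)=\lambda_j$. Moreover
\begin{equation}\label{all}
\Phi^a(t)=\lambda(t)\wedge\sigma^a(t)\qquad\mbox{for all $a$ and $t$,}
\end{equation}
since both sides have degree $n+2$ and agree at every $\tau_j$.

Write $\lambda_f=\lambda(t)(f)$ and consider the vector fields $Z_f=X_f-\lambda_f\partial_t$ on $U\times\R$. By the definition of $\lambda_j$, they are tangent to the graph of each $\tau_j$. For $f,g\in W$,
$$
[Z_f,Z_g]=T+(X_g\lambda_f-X_f\lambda_g+\lambda_f\dot\lambda_g-\lambda_g\dot\lambda_f)\,\partial_t,
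$$
where $T=[X_f,X_g]-\lambda_f\dot X_g+\lambda_g\dot X_f$ is cubic in $t$. Using $\g^a(\dot X_f)=-\sigma^a(f)$ and (\ref{all}), we get
$$
\g^a(T)=-\Phi^a(f,g)+(\lambda\wedge\sigma^a)(f,g)=0 .
$$
Thus $T=X_c$ for a $W$-valued function $c(x,t)$. Solving for the components of $c$ successively, starting from the $E^a_n$-components of $T$, shows that $c$ is polynomial in $t$. It has degree at most 2, because $f\mapsto\dot X_f$ is injective. It follows that
$$
[Z_f,Z_g]-Z_c=\rho\,\partial_t,
$$
where $\rho$ is a polynomial in $t$ of degree at most 5. The left side is tangent to the graph of $\tau_j$, and $\partial_t$ is transversal to it. So $\rho$ has $n+4\ge6$ zeros and vanishes.

The fields $Z_f$ therefore span an integrable distribution. It does not contain $\partial_t$, so near $(x_0,t_0)$ it has a first integral $\varphi$ with $\partial_t\varphi\ne0$. The level set of $\varphi$ through this point is the graph of a function $\tau$. The fields $Z_f$ are tangent to this graph, and their projections to $U$ span $w(\tau)$. Hence $w(\tau)$ is integrable, which proves (1).

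For (2), take coordinates $x^a_i$, $1\le a\le k$, $0\le i\le n$, and restrict to the set where all $x^1_i>0$. Put $\tau_i=i$ for $1\le i\le n$, and define the function $\tau_0<0$ by
\begin{equation}\label{tau}
\sum_{i=0}^n\frac{x^1_i}{\tau_i}=0 .
\end{equation}
Let
$$
\omega^a(t)=\sum_{i=0}^n\frac{dx^a_i}{t-\tau_i},\qquad\g^a(t)=\omega^a(t)\prod_{i=0}^n(t-\tau_i).
$$
The form $\g^a(\tau_i)$ is a nonzero multiple of $dx^a_i$, and $\g^a(\infty)=\sum_idx^a_i$. So we have a generalized Veronese curve that is integrable at $\tau_0,1,\ldots,n,\infty$. Differentiating $\omega^a$ and (\ref{tau}), we find
$$
d\omega^a(t)=\frac{d\tau_0\wedge dx^a_0}{(t-\tau_0)^2},\qquad\omega^1(0)=-\frac{x^1_0}{\tau_0^2}\,d\tau_0 .
$$
Hence the curve is integrable at $0$ as well. For any other real $t$, the left side of (\ref{tors}) with $a=2$ is a nonzero multiple of
$$
\bigl(\omega^1(0)\wedge\omega^1(t)\bigr)\wedge\bigl(dx^2_0\wedge\omega^2(t)\wedge\dot\omega^2(t)\bigr)\wedge\omega^3(t)\wedge\cdots\wedge\omega^k(t).
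$$
The factors involve disjoint sets of differentials. The first is nonzero since $t\ne0$. The second is nonzero since $n\ge2$, as its coefficient at $dx^2_0\wedge dx^2_1\wedge dx^2_2$ shows. So (\ref{tors}) fails, and the curve is not $\alpha$-integrable.
\end{pf}

To recover the conclusion of \cite{p1}, only a bounded number of the points have to be constant, whatever the degree.

\begin{cor}
A generalized Veronese curve is a generalized Veronese web in each of the following cases:
\begin{enumerate}
\item[(1)] $k\ge2$, $n\ge2$, and it is integrable at $n+4$ different moving points, four of which are constant;
\item[(2)] $k=1$, $n\ge3$, and it is integrable at $n+5$ different moving points, five of which are constant.
\end{enumerate}
\end{cor}

\begin{pf}
We keep the notation of the preceding proof. In case (1) the cubic $\lambda$ has four zeros by (\ref{lam}), so $\Phi^a=0$ by (\ref{all}).

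In case (2) we omit the index $a$. The vectors $g_i=f_{i+1}-tf_i$, $0\le i\le n-2$, form a basis of $\ker\sigma(t)$, and $f_0$ completes it to a basis of $W$. By the proof of Theorem \ref{one}, $\Phi(t)$ vanishes on $\ker\sigma(t)$. Since $f_{n-1}-t^{n-1}f_0\in\ker\sigma(t)$, we have $\Phi(g_i,f_{n-1})=t^{n-1}\Phi(g_i,f_0)$. The left side has degree at most $n+3$, so $\Phi(g_i,f_0)$ has degree at most 4. It vanishes at the five constants. Hence $\Phi=0$.
\end{pf}

\begin{rem}\rm
For $k=1$ and $n\le2$, condition (\ref{tors}) holds for every Veronese curve by dimension, so all such curves are $\alpha$-integrable. The case $n=1$, $k\ge2$ belongs to the classical theory of almost Grassmann structures \cite{a}. For rational curves of codimension $k\ge2$ that are not generalized Veronese curves, we have determined the exact number of constant points, but not that of moving points.
\end{rem}

\end{document}
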